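# Power-Law Bounds on the Angle between Stable and Unstable Subspaces for Rigid Disk Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the minimum angle $\theta$ between the stable and unstable subspaces of $N$ hard disks, or hard balls in any dimension $d\ge2$, in a periodic box. Simulations have suggested that $\theta$ is bounded away from zero, whereas the rigorous theory gives only $\theta>0$ almost everywhere. We prove that the probability of $\theta<\varepsilon$ is at most $C\varepsilon^{a}$, for every particle number and every density. The exponent $a>0$ depends only on $N$ and $d$. For $N\ge3$, under a mild packing condition, the same probability is at least $c\varepsilon^{5}$. Transversality therefore holds with power-law tails, but it is not uniform. Both bounds apply to the 198-disk system of Bosetti and Posch, for which we also show that the Oseledec splitting is not dominated.

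## I. Introduction

At almost every phase point of a chaotic flow, the tangent space splits into an unstable subspace $E^u$, a stable subspace $E^s$ and a null subspace. The minimum angle $\theta$ between $E^u$ and $E^s$ measures how well conditioned this splitting is. The algorithm of Ginelli *et al.* [1] for covariant Lyapunov vectors has made it accessible to simulation.

Bosetti and Posch [2] computed the distribution of $\theta$ for 198 hard disks at density 0.7. They found it bounded away from zero and inferred that the system is partially hyperbolic at every phase point. They suggested that the distribution might reach the origin as $N\to\infty$, and left open whether the splitting is dominated. The finding for finite $N$ was reaffirmed in Ref. [3]. Morriss [4] studied angles between covariant vectors for disks in a narrow channel and saw no exact tangencies on generic trajectories.

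The rigorous theory goes back to Sinai and Chernov [5]. That all relevant Lyapunov exponents are nonzero was proved by Simányi and Szász [6] for typical masses and by Simányi [7] in general, and ergodicity followed [8]. With Oseledec's theorem this gives $\theta>0$ almost everywhere, but no rate. The effective estimate of Ref. [9] concerns the contraction of a single stable vector. Nor does a rate follow from general principles: Bochi and Lessa [10] showed that for linear cocycles even $\ln\theta$ need not be integrable. We know of no published quantitative bound on the distribution of $\theta$ for $N\ge3$.

Here we prove that, for the microcanonical measure $\mu$ and small $\varepsilon$,

$$
c\,\varepsilon^{5}\;\le\;\mu\{\theta<\varepsilon\}\;\le\;C\,\varepsilon^{a},\qquad a=a(N,d)>0. \tag{1}
$$

The upper bound (Theorem 1) holds at all densities. It is a quantitative form of Simányi's theorem for equal masses, and its proof does not use that theorem. The lower bound (Theorem 2) requires $N\ge3$ and room for three balls to touch at a right angle. It shows that the distribution of $\theta$ reaches the origin already at finite $N$.

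Several ingredients come from earlier work. We use the convex wave fronts of Refs. [5,11] and distortion estimates of the type familiar for dispersing billiards [12]. The comparison of physical perturbations with free variations of the collision normals is due to Simányi and Szász [7,13]. Relative translations of non-interacting subsystems underlie the ball-avoiding theorems [14].

The obstacle to a rate is that one must follow an orbit through an unbounded number of collisions, so that the algebraic complexity of the flow is unbounded too. We overcome it in two steps. First, the pair of initial and current velocities always lies on one of *finitely many* algebraic varieties. Second, this pair cannot concentrate on small balls of its variety, even after polynomially long times.

Section II introduces the model and its tangent dynamics. Section III contains the probabilistic estimates and Section IV the algebraic ones. In Section V we prove Eq. (1) and treat domination. Section VI concludes.

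## II. Phase space and tangent space dynamics

### A. The model

We consider $N\ge2$ elastic balls of unit mass and unit diameter in a $d$-dimensional periodic box $\mathbb T$, where $d\ge2$ and all sides satisfy $L_k>2$. The *gap* of a pair $e=(i,j)$ is $g_e=\operatorname{dist}(q_i,q_j)-1$. The set $Q$ of configurations with positive gaps is assumed to be nonempty. It need not be connected.

As in Ref. [2], the total momentum vanishes and the kinetic energy per particle is one. We write

$$
Z=\Big\{v\in\mathbb R^{dN}:\sum_i v_i=0\Big\},\qquad \Sigma=\{v\in Z:|v|^2=2N\},\qquad n=\dim\Sigma=d(N-1)-1 .
$$

The flow $\phi^t$ preserves the uniform probability measure $\mu$ on $Q\times\Sigma$. Almost every orbit has finitely many collisions in bounded time, all of them binary, non-grazing and at distinct times [5,7].

Throughout, $c$ and $C$ denote positive constants that may depend on $N$, $d$ and the box. Small parameters are taken below a threshold with the same dependence. The orthogonal projection onto a subspace $X$ is $P_X$.

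All gaps are Lipschitz functions of time. If $g_e$ is small, the nearest periodic image is unique and $0\le\ddot g_e\le C$ during free flight. Let $\tau_-$ be the time since the last collision and $\tau_+$ the time until the next. The event $\tau_\pm\le h$ forces some gap to be at most $Ch$, so

$$
\mu\{\tau_\pm\le h\}\le Ch. \tag{2}
$$

### B. Linearized dynamics

Tangent vectors $(\delta q,\delta v)\in\mathbb R^{dN}\times\mathbb R^{dN}$ carry the Euclidean norm. A free flight of duration $\tau$ maps $(\delta q,\delta v)$ to $(\delta q+\tau\delta v,\delta v)$.

For $e=(i,j)$, let $\iota_e:\mathbb R^d\to Z$ be the isometry that places $z/\sqrt2$ in slot $i$ and $-z/\sqrt2$ in slot $j$. At a collision of $e$, let $\nu=q_i-q_j$ be the unit normal and $u=v_i-v_j$ the incoming relative velocity, and put $u_\nu=u\cdot\nu<0$. A perturbation changes the collision time and the normal by

$$
\delta\tau=-\frac{\nu\cdot(\delta q_i-\delta q_j)}{u_\nu},\qquad \delta\nu=\Pi(\delta q_i-\delta q_j),\qquad \Pi=1-\frac{u\nu^{\top}}{u_\nu}. \tag{3}
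$$

Differentiation of the collision rule $u\mapsto u-2u_\nu\nu$ gives the standard map [5,15]

$$
\delta q^+=R\,\delta q^-,\qquad \delta v^+=R(\delta v^-+K\delta q^-), \tag{4}
$$

$$
R=1-2(\iota_e\nu)(\iota_e\nu)^{\top},\qquad K=2|u_\nu|\,\iota_e\Pi^{\top}\Pi\,\iota_e^{\top}.
$$

We have $\Pi u=0$, and $|\Pi z|\ge|z|$ for $z\perp u$. Hence

$$
K\ge2|u_\nu|\,P_{U_e(v)},\qquad \|K\|\le C/|u_\nu|,\qquad\text{where } U_e(v)=\iota_e(u^\perp). \tag{5}
$$

Let $H=Z\cap v^\perp$, which has dimension $n$. Since $K$ vanishes on $H^\perp$, the null subspace $\mathcal N=H^\perp\times H^\perp$ is covariant and its vectors grow at most linearly. Its dimension is $2d+2$.

### C. Wave fronts

A relation $\delta v=B\,\delta q$ with symmetric $B\ge0$ is preserved by the dynamics. Free flights and collisions act as

$$
B\mapsto B(1+\tau B)^{-1},\qquad B\mapsto R(B+K)R . \tag{6}
$$

Let $b_r(B)$ be the $r$-th largest eigenvalue, with $b_0=\infty$. Three consequences of Eq. (6) will be used.

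* **(F1)** Both maps preserve the order of matrices. After a free flight of duration $\tau$, $\|B\|\le1/\tau$.
* **(F2)** Over a time $t$, the quantity $1/b_r(B)$ increases by at most $t$.
* **(F3)** The length $|\delta q|$ never decreases.

Let $B_t(x)$ be the solution of Eq. (6) along the orbit of $x$ with $B_0=0$. It describes perturbations of the initial positions at fixed initial velocity, and it vanishes on $H^\perp$. By (F1) the increasing limit

$$
B^u(x)=\lim_{t\to\infty}B_t(\phi^{-t}x)
$$

exists. It obeys Eq. (6), and $B^u(\phi^tx)\ge B_t(x)$. We put $B^s(q,v)=B^u(q,-v)$, so that $\|B^u\|\le1/\tau_-$ and $\|B^s\|\le1/\tau_+$. The smallest eigenvalue of $B^u$ on $H$ is

$$
\beta=b_n(B^u).
$$

Once $\beta>0$ is known almost everywhere, the Oseledec subspaces are [5,11]

$$
E^u=\{(\xi,B^u\xi):\xi\in H\},\qquad E^s=\{(\xi,-B^s\xi):\xi\in H\}. \tag{7}
$$

Indeed, on the first space $\frac{d}{dt}\ln|\delta q|\ge\beta$, and the time average of $\beta$ is positive almost everywhere. By Eq. (2) and the Borel–Cantelli lemma, $\|B^u\|$ grows at most polynomially along integer times. These vectors therefore decay exponentially in the past. Time reversal treats the second space, and the dimensions of the two spaces and of $\mathcal N$ add up to $2dN$.

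## III. Typical orbit segments

### A. Distance from singular collisions

Let $D_\eta$ be the set of phase points at which at least one of the following holds:

* two different pairs have gaps at most $\eta$;
* some pair has $g_e\le\eta$ and $|\dot g_e|\le\eta$.

An orbit segment is called *$\eta$-regular* if it avoids $D_\eta$.

On such a segment every collision has $|u_\nu|>\eta$. Successive collisions are at least $c\eta$ apart in time, because the gap of the next pair to collide must first fall from $\eta$ to zero. By Eq. (5) and (F1), the matrices $K$ and $B_t$ have norms at most $C/\eta$.

**Lemma 1.** *For $T\ge1$, the probability that the segment $[0,T]$ is not $\eta$-regular is at most $CT\eta$.*

*Proof.* Under Lebesgue measure on $\mathbb T^N$, the relative positions of two different pairs are independent. For fixed $q$, the quantity $\dot g_e$ is a linear functional on $\Sigma$, and its density is bounded near zero. Thus $\mu(D_\eta)\le C\eta^2$.

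If $x\in D_\eta$, then $\phi^\tau x\in D_{C\eta}$ for $0\le\tau\le\eta$. For the first condition this follows from the Lipschitz property of the gaps. For the second, a collision of another pair during this time again yields two gaps that stay below $C\eta$. If there is no such collision, $|\dot g_e|$ changes at a bounded rate, since a collision of $e$ only reverses the sign of $\dot g_e$.

An orbit that meets $D_\eta$ during $[0,T]$ therefore spends a time at least $\eta$ in $D_{C\eta}$ during $[0,T+1]$. By invariance of $\mu$, this has probability at most $(T+1)\mu(D_{C\eta})/\eta$. ∎

### B. Connectivity of the collision graph

The collision graph of a segment has the balls as vertices and the colliding pairs as edges.

**Lemma 2.** *For $T\ge1$, the probability that the collision graph of $[0,T]$ is disconnected is at most $C/T$.*

*Proof.* We may replace the velocities by independent standard Gaussians. Indeed, a Gaussian vector can be written as $\bar v+s\hat v$, with $\bar v\in Z^\perp$, $s>0$, and $\hat v$ uniform on $\Sigma$ and independent of $(\bar v,s)$. Its collisions during $[0,T]$ are those of $\hat v$ during $[0,sT]$, and $s\le1$ has positive probability.

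Fix a nonempty proper subset $I$ of the balls, and choose $i\in I$ and $j\notin I$. Let $I$ and its complement evolve without seeing each other, and drop the exclusion between the two groups from the initial measure. If the true orbit has no collision between the groups, it coincides with this evolution, and $\operatorname{dist}(q_i,q_j)\ge1$ throughout.

Condition on the complement of $I$, on the positions in $I$ relative to $q_i$, and on the velocities in $I$ relative to their mean $w$. Then $q_i(0)$ is uniform on $\mathbb T$, and $w$ is an independent Gaussian of variance $1/|I|$ per component. At integer times,

$$
q_i(k)-q_j(k)=q_i(0)+kw+\gamma_k ,
$$

where $\gamma_k$ is fixed by the conditioning.

Let $\chi$ be the indicator of the open unit ball in $\mathbb T$, and let $X_k=\chi(q_i(k)-q_j(k))$. All $X_k$ have the same positive mean. A Fourier expansion over the wave vectors $\kappa$ of the box gives

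$$
|\operatorname{Cov}(X_k,X_l)|\le\sum_{\kappa\ne0}|\hat\chi(\kappa)|^2e^{-|\kappa|^2(k-l)^2/2N}\le e^{-c(k-l)^2}.
$$

The sum $\sum_{0\le k\le T}X_k$ thus has mean at least $cT$ and variance at most $CT$. By Chebyshev's inequality it vanishes with probability at most $C/T$. Summing over $I$ completes the proof. ∎

### C. Spreading of the velocities

From now on $q_t$ and $v_t$ denote the full position and velocity vectors at time $t$. For $0<t\le1/\eta$ and $0\le r\le n$, let $\Omega(t,\eta,r)$ be the set of initial points for which

* the segment $[0,t]$ is $\eta$-regular,
* all gaps at times $0$ and $t$ are at least $\eta^2$, and
* $b_r(B_t)\ge\eta$.

**Lemma 3.** *For every ball $\mathcal B\subset Z\times Z$ of radius $\rho$,*

$$
\mu\{x\in\Omega(t,\eta,r):(v_0,v_t)\in\mathcal B\}\le C\eta^{-7n}\rho^{\,n+r}.
$$

The number of possible collision sequences does not enter this bound.

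*Proof.* Fix $v_0$. Let $O\subset Q$ be the open set of initial positions whose collisions in $[0,t]$ are finite in number, binary, non-grazing, and at distinct times in $(0,t)$. The map $\Psi:q_0\mapsto q_t$ is a local diffeomorphism on $O$, because its derivative is a product of factors $R$ and $1+\tau B$. Let $s=c_1\eta^6$ with a sufficiently small constant $c_1$. Take $q$ with $(q,v_0)\in\Omega(t,\eta,r)$, and let $\mathbb B$ be the ball of radius $s$ about $\Psi(q)$.

*Step 1: an inverse branch exists on $\mathbb B$.* Lift a radius of $\mathbb B$ through $\Psi$, starting from $q$, for as long as the lifted orbits are $\eta/2$-regular. By (F3), the configuration at any fixed time $\tau\in[0,t]$ moves by at most $s$. Every gap therefore changes by at most $2s$.

Suppose that $g_e(\tau)\le3\eta/4$ on one of these orbits. Then $g_e(\tau)\le\eta$ on the original orbit, so all other gaps at time $\tau$ exceed $\eta-2s$ along the whole lift. Only a collision of $e$ can cross the time $\tau$ during the lift, and $|\dot g_e|$ is continuous across it. Apart from such crossings, $v_\tau$ changes at a rate at most $\|B_\tau\|\le C/\eta$. Hence $|\dot g_e(\tau)|$ changes by at most $Cs/\eta$.

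The lifted orbits are consequently $3\eta/4$-regular, and their gaps at times $0$ and $t$ are at least $\eta^2/2$. They remain in a compact subset of $O$, so the lift extends over the whole radius. Lifting all radii gives a smooth inverse $\psi:\mathbb B\to O$ of $\Psi$ whose image contains $q$. The collision sequence is constant on this image.

*Step 2: distortion.* Let $\partial$ be a derivative with respect to $p=q_t\in\mathbb B$ in a unit direction. By Eq. (3), (F3) and $\|B\|\le C/\eta$, the collision times, the normals and the velocities between collisions have derivatives at most $C/\eta$. Therefore $\|\partial R\|\le C\eta^{-1}$ and $\|\partial K\|\le C\eta^{-3}$. For a free flight,

$$
\partial\big[B(1+\tau B)^{-1}\big]=(1+\tau B)^{-1}\big(\partial B-B^2\partial\tau\big)(1+\tau B)^{-1}.
$$

Since $\|(1+\tau B)^{-1}\|\le1$ and $R$ is orthogonal, each step of Eq. (6) adds at most $C\eta^{-3}$ to $\|\partial B\|$. There are at most $C\eta^{-2}$ steps, so $\|\partial B\|\le C\eta^{-5}$ throughout.

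Moreover, $\ln|\det D\Psi|=\sum\ln\det(1+\tau B)$, where the sum runs over the free flights. Its derivative is bounded by

$$
C\sum\big(\|B\|\,|\partial\tau|+\tau\|\partial B\|\big)\le C\eta^{-6}.
$$

For small $c_1$, the Jacobian of $\psi$ thus varies on $\mathbb B$ by a factor at most 2, and $B_t$ varies by at most $\eta/2$ in norm.

*Step 3: one branch.* Let $F$ be spanned by the leading $r$ eigenvectors of $B_t$ at the center of $\mathbb B$. The derivative of $v_t$ with respect to $p$ is $B_t$. For $p,p'\in\mathbb B$ with $p-p'\in F$, it follows that

$$
\big(v_t(p)-v_t(p')\big)\cdot(p-p')\ge\tfrac12\eta\,|p-p'|^2 .
$$

On each slice parallel to $F$, the points with $(v_0,v_t)\in\mathcal B$ therefore form a set of diameter at most $4\rho/\eta$. By Fubini's theorem and Step 2, they occupy a fraction at most $C(\rho/\eta s)^r$ of the volume of $\psi(\mathbb B)$.

*Step 4: covering.* Let $\mathbb B'$ be the concentric ball of radius $s/3$. Among the branches just constructed, choose a maximal family for which the sets $\psi_k(\mathbb B_k')$ are disjoint.

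For any other branch, $\psi(\mathbb B')$ meets some $\psi_k(\mathbb B_k')$. Then $\mathbb B'\subset\mathbb B_k$, and the two inverses agree on $\mathbb B'$ by uniqueness of lifts. The sets $\psi_k(\mathbb B_k)$ therefore cover all positions $q$ under consideration. By Step 2 their volumes sum to at most $C\operatorname{vol}Q$.

For fixed $v_0$ the probability is thus at most $C(\rho/\eta s)^r\le C\eta^{-7n}\rho^r$. Finally, $v_0$ is confined to a subset of $\Sigma$ of measure at most $C\rho^n$. ∎

## IV. Algebraic considerations

We use the following facts about real algebraic sets [16]. A semialgebraic set has the same dimension as its Zariski closure. A proper algebraic subset of an irreducible set $Y$ has smaller dimension. The nonsingular points of $Y$ form a Zariski-dense manifold of dimension $\dim Y$, whose tangent spaces are the common kernels of the differentials of the polynomials vanishing on $Y$.

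### A. Relations between initial and current velocities

Let $G_e\cong SO(d)$ be the group that rotates the relative velocity of the pair $e$ and fixes the orthogonal complement of $\iota_e\mathbb R^d$. A collision of $e$ takes $v$ to a point of $G_ev$. The tangent space of this orbit is $U_e(v)$ when the relative velocity is nonzero.

For a sequence of pairs $\omega=(e_1,\dots,e_m)$, let $Y_\omega\subset\Sigma\times\Sigma$ be the Zariski closure of

$$
\{(v_0,\;h_m\cdots h_1v_0):v_0\in\Sigma,\ h_k\in G_{e_k}\}.
$$

Every orbit with collision sequence $\omega$ up to time $t$ satisfies $(v_0,v_t)\in Y_\omega$.

The set $Y_\omega$ is irreducible, since it is the closure of an analytic image of a connected manifold. It contains the diagonal, so $\dim Y_\omega=n+r$ with $0\le r\le n$. We call $r$ its *rank*.

Let linear maps of $Z$ act on the second component of $Z\times Z$. Appending a pair $e$ to $\omega$ replaces $Y=Y_\omega$ by the closure $Y'$ of $G_eY$, which depends only on $Y$ and $e$. We call $e$ *essential* for $Y$ if $Y'\ne Y$. In that case the rank increases.

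Deleting the inessential pairs from $\omega$ leaves $Y_\omega$ unchanged and leaves at most $n$ pairs. Hence **only finitely many varieties $Y_\omega$ occur, and they depend only on $N$ and $d$.**

The next statement is a special case of the transitivity criterion of Ref. [13]. We give a direct proof.

**Lemma 4.** *If the inessential pairs for $Y$ form a connected graph on all $N$ balls, then $Y=\Sigma\times\Sigma$.*

*Proof.* The orthogonal maps of $Z$ that preserve $Y$ form a compact group $\Gamma$. For an inessential pair $e$, it contains $G_e$. It also contains the exchange of the two balls of $e$, which is an involution taking each $v$ into $G_ev$. By connectivity $\Gamma$ contains all permutations of the balls, and by conjugation it contains all $G_e$.

Fix a unit vector $\hat x\in\mathbb R^d$. On any $\Gamma$-orbit in $\Sigma$, maximize the $\hat x$-component of the velocity of ball 1. At a maximizer, the velocity of ball 1 relative to each other ball is a nonnegative multiple of $\hat x$, since otherwise a rotation would increase that component. For $j,k\ne1$, every point obtained by applying $G_{(j,k)}$ is again a maximizer. Every rotation of the relative velocity of $j$ and $k$ is then parallel to $\hat x$, so this relative velocity vanishes.

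Together with the momentum and energy constraints, these conditions determine the maximizer uniquely. All orbits thus share a point, and $\Gamma$ is transitive on $\Sigma$. Since $Y$ contains the diagonal, the claim follows. ∎

### B. Curvature gained at an essential collision

**Lemma 5.** *Let $e$ be essential for $Y$, and let $r<r'$ be the ranks of $Y$ and $Y'$. There is a polynomial $f\ge0$, depending only on $Y$ and $e$ and not identically zero on $Y$, with the following property. Suppose that an orbit whose previous collision sequence has variety $Y$ undergoes a collision of $e$ at time $t$, with $|u_\nu|\ge\eta$ and $b_r(B_{t-})\ge\eta$. Then*

$$
b_{r'}(B_{t+})\ge c\,\eta\,f(v_0,v_{t-}).
$$

*Proof.* Choose generators of the ideal of $Y$. For $y=(v_0,v)$, let $J(y)$ be their Jacobian matrix with respect to $v\in Z$, and put $W_y=\ker J(y)$. Let $\Lambda(v)$ be the linear map $X\mapsto Xv$ from the Lie algebra of $G_e$ to $Z$. Define

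* $f_1$ as the sum of the squared minors of order $\dim Z-r$ of $J(y)$;
* $f_2$ as the sum of the squared minors of order $r'-r$ of $J(y)\Lambda(v)$.

Set $f=f_1f_2$.

We first show that $f\not\equiv0$ on $Y$. The projection $y\mapsto v_0$ of the nonsingular part of $Y$ has Zariski-dense image in $\Sigma$. By Sard's theorem it has rank $n$ at some point. There $\dim W_y=r$, and so $f_1\ne0$.

Likewise, the map $(y,h)\mapsto hy$, with $y$ nonsingular and $h\in G_e$, has Zariski-dense image in $Y'$. It therefore has rank $n+r'$ somewhere, and by equivariance at a point with $h=1$. At that point the range of $\Lambda(v)$ adds $r'-r$ dimensions to the tangent space of $Y$, so $f_2\ne0$. Since $Y$ is irreducible, the product $f_1f_2$ does not vanish identically on it.

Now let $y=(v_0,v_{t-})$, where we may assume $f(y)>0$. Write $W=W_y$ and $U=U_e(v_{t-})$. A small change of $q_0$ at fixed $v_0$ preserves the collision sequence and so keeps $y$ in $Y$. Hence the range of $B_{t-}$ lies in $W$. This range has dimension at least $r$, while $f_1(y)>0$ gives $\dim W\le r$. The two spaces coincide, and with Eq. (5) we obtain

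$$
B_{t-}+K\ge\eta\,(P_W+P_U). \tag{8}
$$

We have $J\Lambda=J(1-P_W)P_U\Lambda$, and $J$, $\Lambda$ and $f_1$ are bounded on the compact set $Y$. The $(r'-r)$-th singular value $\kappa$ of $(1-P_W)P_U$ therefore satisfies $cf(y)\le\kappa^2\le1$. Choose a subspace $F\subset W^\perp$ of dimension $r'-r$ on which $|P_Uz|\ge\kappa|z|$. For $\xi=P_W\xi+z\in W\oplus F$ we have $\kappa|z|\le|P_U\xi|+|P_W\xi|$, and thus

$$
\kappa^2|\xi|^2\le3\big(|P_W\xi|^2+|P_U\xi|^2\big).
$$

The space $W\oplus F$ has dimension $r'$. The claim follows from Eqs. (6) and (8) by the min–max principle. ∎

### C. Probability of a small gain

**Lemma 6.** *There is an integer $\ell=\ell(N,d)\ge1$ such that, for each $Y$, $r$ and $f$ of Lemma 5 and all small $\rho$,*

$$
\mu\big\{x\in\Omega(t,\eta,r):(v_0,v_t)\in Y,\ f(v_0,v_t)\le\rho^{\ell}\big\}\le C\eta^{-7n}\rho .
$$

*Proof.* The set $Y^0=Y\cap\{f=0\}$ has dimension at most $n+r-1$. If it is empty, so is the event for small $\rho$. Otherwise we use two published results.

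* The Łojasiewicz inequality [16, Cor. 2.6.7] gives $\operatorname{dist}(y,Y^0)^\ell\le Cf(y)$ on the compact set $Y$, for some $\ell$. One value of $\ell$ serves for all of the finitely many pairs $(Y,e)$.
* By Wongkew's theorem [17], the $\rho$-neighborhood of a real algebraic set of codimension $k$ has volume $O(\rho^k)$ inside any fixed ball.

Together they show that $Y\cap\{f\le\rho^\ell\}$ can be covered by $C\rho^{-(n+r-1)}$ balls of radius $\rho$. We apply Lemma 3 to each ball. ∎

## V. Transversality

### A. Upper bound

**Theorem 1.** *For all $N\ge2$ and $d\ge2$ there is $\alpha=\alpha(N,d)>0$ with the following property. For every box as in Section II A, $\dim E^u=\dim E^s=n$ almost everywhere, and for all $\varepsilon>0$,*

$$
\mu\{\beta<\varepsilon\}\le C\varepsilon^{\alpha},\qquad \mu\{\theta<\varepsilon\}\le C\varepsilon^{\alpha/2}.
$$

*Proof.* Let $\zeta$ be small, and set

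$$
T=\zeta^{-1/2},\qquad M=(7n+3)\ell+2,\qquad \eta_0=\zeta^3,\qquad \eta_{j+1}=\eta_j^{M}.
$$

Divide $[0,T]$ into $n$ equal windows. Let $\mathcal A_0$ be the event that the segment $[0,T]$ is $\zeta$-regular, that all initial gaps are at least $\zeta^2$, and that each window has a connected collision graph. By Lemmas 1 and 2,

$$
\mu(\mathcal A_0^{\,c})\le C(T\zeta+\zeta^2+1/T)\le C\zeta^{1/2}. \tag{9}
$$

Let $r(\tau)$ be the rank of the variety of the collision sequence up to time $\tau$. On $\mathcal A_0$, Lemma 4 shows that each window contains an essential collision unless the rank is already $n$. Hence $r(T)=n$.

For $1\le j\le n$, let $\mathcal A_j\subset\mathcal A_0$ be the event that

$$
b_{r(\tau)}(B_\tau)\ge\eta_j
$$

for all $\tau\le T$ before the $(j+1)$-th essential collision. If there is no such collision, the inequality is required on all of $[0,T]$. For $j=0$ the condition holds trivially, since $r=0$ before the first essential collision. We claim that

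$$
\mu(\mathcal A_j\setminus\mathcal A_{j+1})\le C\eta_j\qquad(0\le j<n). \tag{10}
$$

Write $\eta=\eta_j\le\zeta^3$ and take $x\in\mathcal A_j$. If there is no $(j+1)$-th essential collision in $[0,T]$, then $x\in\mathcal A_{j+1}$. Otherwise let it involve the pair $e$ at time $t^*$. Let $Y$ be the variety just before it, and let $r<r'$ be the ranks before and after.

The initial gaps give $t^*\ge c\zeta^2>2\eta$. Choose an integer multiple $t$ of $\eta$ in $[t^*-2\eta,\,t^*-\eta]$. Collisions are at least $c\zeta$ apart, so there is none in $[t,t^*)$ and $v_t=v_{t^*-}$. On this interval $g_e\le C\eta<\zeta$. By regularity, all other gaps then exceed $\zeta$, and $\dot g_e<-\zeta$. In particular $g_e(t)\ge\zeta\eta\ge\eta^2$. It follows that

$$
x\in\Omega(t,\eta,r),\qquad (v_0,v_t)\in Y .
$$

Apply Lemma 6 with $\rho=\eta^{7n+3}$. There are at most $T/\eta\le\eta^{-2}$ possible values of $t$, and finitely many pairs $(Y,e)$. Outside a set of measure at most $C\eta^{-2}\eta^{-7n}\rho=C\eta$, we therefore have $f(v_0,v_t)>\rho^\ell$. Lemma 5 then gives

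$$
b_{r'}(B_{t^*+})\ge c\,\eta\rho^\ell=c\,\eta^{M-1}.
$$

By (F2), for all later times up to $T$,

$$
1/b_{r'}(B_\tau)\le C\eta^{1-M}+T\le\eta^{-M}.
$$

The rank remains $r'$ until the next essential collision, so $x\in\mathcal A_{j+1}$. This proves Eq. (10).

There are at most $n$ essential collisions. On $\mathcal A_n$ we thus have

$$
\beta(\phi^Tx)\ge b_n(B_T(x))\ge\eta_n=\zeta^{3M^n}.
$$

By Eqs. (9) and (10) and the invariance of $\mu$,

$$
\mu\{\beta<\zeta^{3M^n}\}\le C\zeta^{1/2}.
$$

This is the first assertion, with $\alpha=1/(6M^n)$. In particular $\beta>0$ almost everywhere, and Eq. (7) applies.

For the angle, consider the linear map $(\delta q,\delta v)\mapsto B^s\delta q+\delta v$. It vanishes on $E^s$ and has norm at most $(1+\|B^s\|^2)^{1/2}$. It sends $(\xi,B^u\xi)\in E^u$ to $(B^s+B^u)\xi$, whose length is at least $\beta|\xi|$. Therefore

$$
\sin\theta\ge\frac{\beta}{\sqrt{(1+\tau_-^{-2})(1+\tau_+^{-2})}} . \tag{11}
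$$

If $\beta\ge2\varepsilon^{1/2}$ and $\tau_\pm\ge\varepsilon^{1/4}$, the right-hand side is at least $\varepsilon$. By the first assertion and Eq. (2), these conditions fail with probability at most $C(\varepsilon^{\alpha/2}+\varepsilon^{1/4})\le C\varepsilon^{\alpha/2}$. ∎

With $a=\alpha/2$, Theorem 1 has three immediate consequences.

* The moments $\int\theta^{-p}\,d\mu$ are finite for $0<p<a$. In particular, $\ln\theta$ is integrable.
* Let $p>1/a$. By the Borel–Cantelli lemma, almost every orbit satisfies $\theta(\phi^kx)\ge k^{-p}$ for all large integers $k$. Oseledec's theorem gives only a subexponential bound.
* Let $0<\gamma<1$. Outside a set of measure $Ct^{-\alpha\gamma}$, the position part of every unstable vector grows by a factor at least $\exp(t^{1-\gamma}/2)$ in time $t$. This follows from Markov's inequality for the fraction of time with $\beta<t^{-\gamma}$.

### B. Near tangencies

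We say that the box *admits a right-angle contact* if there is a configuration in which balls 1 and 3 touch ball 2 in orthogonal directions, while all other gaps are positive.

The system of Ref. [2] has this property. Its sides are $L_1\approx39.44$ and $L_2\approx7.17$, so it holds a rectangular grid of $39\times7$ sites with spacings larger than one. We empty a $3\times3$ block and place the three touching disks there, with disk 2 at the center. This leaves 264 sites for the other 195 disks.

**Theorem 2.** *If $N\ge3$ and the box admits a right-angle contact, then $\mu\{\theta<\varepsilon\}\ge c\varepsilon^5$ for all small $\varepsilon$.*

*Proof.* We construct orbits on which balls 1 and 2 nearly graze twice, with a collision of balls 2 and 3 in between. In this proof, subscripts on $q$ and $v$ label the balls.

*The set of orbits.* Consider incoming states for a collision of the pair $(2,3)$ at time 0. Let $\nu$ and $\nu'$ be the unit vectors from ball 2 to balls 1 and 3, and put

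$$
u=v_1-v_2,\qquad w=-(v_3-v_2)\cdot\nu'>0 .
$$

The collision changes $u$ into $u+w\nu'$. The rate of change of $g=g_{(1,2)}$ thus jumps from $p^-$ to $p^+$, where

$$
p^-=u\cdot\nu,\qquad p^+=p^-+w\,\nu\cdot\nu' .
$$

As base point we take the right-angle configuration with $v_1=-v_3=\sqrt N\,\nu'$ and all other balls at rest. There $g=p^-=p^+=0$, while $w$, $|u|$ and $|u+w\nu'|$ are positive.

The differentials of $g$, $p^-$ and $p^+-p^-$ are independent at the base point. Moving $q_1$ along $\nu$ changes only the first. Moving $v$ along $\iota_{(1,2)}\nu$, which is tangent to $\Sigma$, changes only the second. Moving $q_1$ along $\nu'$ changes the third.

Fix a small neighborhood of the base point and a small constant $c_0$. In this neighborhood, the collision states with

$$
c_0\varepsilon^2\le g\le2c_0\varepsilon^2,\qquad \varepsilon\le p^-\le2\varepsilon,\qquad \varepsilon\le-p^+\le2\varepsilon \tag{12}
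$$

have surface measure at least $c\varepsilon^4$.

Since $0\le\ddot g\le C$, the rate $\dot g$ changes by at most $\varepsilon/2$ during a free flight of duration $4c_0\varepsilon$. Balls 1 and 2 therefore collide at times $-t_-$ and $t_+$, with $c_0\varepsilon/2\le t_\pm\le4c_0\varepsilon$. The normal speeds of these two collisions lie in $[\varepsilon/2,2\varepsilon]$.

There is a fixed $t_0>0$ such that no further collision occurs in $[-t_0,t_0]$. The gap of $(2,3)$ opens in both time directions at a rate bounded below. The gap of $(1,2)$ is convex and opening outside $[-t_-,t_+]$. All other gaps are bounded below.

Now let the states (12) flow for times between $0$ and $c_0\varepsilon/2$. Their flux density is proportional to $w\ge c$, so they sweep out a set of $\mu$-measure at least $c\varepsilon^5$. It remains to show that $\theta\le C\varepsilon$ almost everywhere on this set.

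*The angle.* Write $\iota=\iota_{(1,2)}$. The vector $\nu$ changes by only $O(\varepsilon)$ during $[-t_-,t_+]$. For the collision at time $-t_-$, Eq. (4) gives

$$
K\iota\nu=\frac{2|u|^2}{|u_\nu|}\,\iota\nu+2\,\iota u .
$$

Let $\xi$ be the projection onto $H$ of $|u_\nu|\,\iota\nu/(2|u|^2)$. Since $K$ vanishes on $H^\perp$, we have $\xi=O(\varepsilon)$ and $K\xi=\iota\nu+O(\varepsilon)$.

The preceding free flight lasts at least $t_0/2$, so $B^u\xi=O(\varepsilon)$ just before the collision. The unstable vector $(\xi,B^u\xi)$ is therefore mapped to

$$
\big(O(\varepsilon),\;-\iota\nu+O(\varepsilon)\big). \tag{13}
$$

Free flights of duration $O(\varepsilon)$ preserve this form. So does the collision of $(2,3)$. Its matrix $K$ is bounded because $w\ge c$. Its reflection moves $\iota\nu$ by only $O(\varepsilon)$, because $\nu\cdot\nu'=(p^+-p^-)/w=O(\varepsilon)$. Thus $E^u$ contains a vector of the form (13) on the set under consideration.

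The same calculation in reversed time, for the collision at $t_+$, shows that $E^s$ also contains a vector of the form (13), up to sign. Hence $\theta\le C\varepsilon$, and rescaling $\varepsilon$ completes the proof. ∎

The essential infimum of $\theta$ is therefore zero, and $\int\theta^{-5}d\mu=\infty$. The construction involves only three balls, which is why its exponent does not depend on $N$.

### C. Absence of domination

A dominated splitting [18] would require a time $\Delta>0$ such that, almost everywhere,

$$
|D\phi^\Delta z|\ge2\,|D\phi^\Delta z'|\qquad\text{for all unit vectors } z\in E^u,\ z'\in E^s .
$$

Since the tangent map is unbounded near grazing collisions, Theorem 2 does not by itself exclude this. For the system of Ref. [2], however, the question is settled by the familiar collision-free orbits.

**Proposition 3.** *If $N\le m_1\cdots m_d$ for positive integers $m_k<L_k$, the splitting is not dominated.*

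*Proof.* Since $L_2>2$, we may assume $m_2\ge2$. Place the balls on the rectangular grid with $m_k$ sites in direction $k$, using at least two rows parallel to the first axis. Give the balls of each row a common velocity along that axis, chosen so that $v\in\Sigma$. All gaps then stay bounded below for all time.

For every $T$ there is consequently a set of positive measure with no collision in $[-T,T]$. On this set $\|B^u\|,\|B^s\|\le1/T$. By Eq. (7), the length of each vector of $E^u$ or $E^s$ changes by a factor $1+O(\Delta/T)$ in time $\Delta$. For $T\gg\Delta$ the required inequality fails. ∎

The hypothesis holds for the system of Ref. [2], since $198\le39\times7$.

## VI. Conclusion

The stable and unstable subspaces of a hard-ball system are transversal in a quantitative sense. For every particle number, dimension and density, the probability of an angle below $\varepsilon$ is bounded by a power of $\varepsilon$. The same holds for the smallest nontrivial curvature of the unstable wave front.

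The stronger property suggested by simulation, a positive lower bound on the angle, is false. Three disks suffice to produce angles below $\varepsilon$ with probability at least $c\varepsilon^5$. The events used in our construction are rare, so their absence from the histograms of Ref. [2] is not surprising.

The two exponents in Eq. (1) do not match. Our value of $a$ depends on a Łojasiewicz exponent that we have not computed, and we expect it to be far from optimal. The true exponent remains open. So do bounds that are uniform as $N\to\infty$, and bounds on the angles between individual covariant vectors within $E^u$.

## References

1. F. Ginelli, P. Poggi, A. Turchi, H. Chaté, R. Livi, and A. Politi, Phys. Rev. Lett. **99**, 130601 (2007).
2. H. Bosetti and H. A. Posch, *Covariant Lyapunov vectors for rigid disk systems*, arXiv:1005.1172 (2010).
3. H. Bosetti and H. A. Posch, *Orthogonal versus covariant Lyapunov vectors for rough hard disk systems*, arXiv:1111.5951 (2011).
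4. G. P. Morriss, *Localization properties of covariant Lyapunov vectors*, arXiv:1202.1571 (2012).
5. Ya. G. Sinai and N. I. Chernov, Russ. Math. Surv. **42**(3), 181 (1987).
6. N. Simányi and D. Szász, Ann. of Math. **149**, 35 (1999).
7. N. Simányi, *The complete hyperbolicity of cylindric billiards*, Ergod. Th. Dynam. Sys. **22**, 281 (2002); arXiv:math/9906139.
8. N. Simányi, Nonlinearity **26**, 1703 (2013).
9. N. Simányi, *An effective contraction estimate in the stable subspaces of phase points in hard ball systems*, arXiv:math/0703215 (2007).
10. J. Bochi and P. Lessa, *On the distribution of the angle between Oseledets spaces*, arXiv:2503.04612 (2025).
11. N. Chernov, *Entropy values and entropy bounds*, in *Hard Ball Systems and the Lorentz Gas*, edited by D. Szász (Springer, Berlin, 2000).
12. N. Chernov and R. Markarian, *Chaotic Billiards* (American Mathematical Society, Providence, 2006).
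13. N. Simányi and D. Szász, *Non-integrability of cylindric billiards and transitive Lie group actions*, Ergod. Th. Dynam. Sys. **20**, 593 (2000).
14. D. Szász, *Ball-avoiding theorems*, Ergod. Th. Dynam. Sys. **20**, 1821 (2000).
15. Ch. Dellago, H. A. Posch, and W. G. Hoover, Phys. Rev. E **53**, 1485 (1996).
16. J. Bochnak, M. Coste, and M.-F. Roy, *Real Algebraic Geometry* (Springer, Berlin, 1998), Secs. 2.6, 2.8 and 3.3.
17. R. Wongkew, *Volumes of tubular neighbourhoods of real algebraic varieties*, Pacific J. Math. **159**, 177 (1993).
18. J. Bochi and M. Viana, Ann. Inst. H. Poincaré Anal. Non Linéaire **19**, 113 (2002).
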